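# An Exactly Solvable Cellular Automaton for Multifractal Stock Market Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stochastic cellular automaton in which traders herd by imitating their nearest neighbours and the resulting clusters set the price. The rules contain no heavy-tailed input and no prescribed hierarchy of time scales. We prove that the price is nevertheless multifractal, uniformly in the size of the market, and we obtain the generalized Hurst exponent in closed form. The returns are uncorrelated and the volatility correlation decays as a power law. Every scaling limit of the price is a Brownian motion run on a multifractal clock. Its tail exponent is explicit and can take any value above two, including the empirical value three.

## I. Introduction

Microscopic market models are judged by a short list of stylized facts. These concern the returns $R(t)=\ln P(t+1)-\ln P(t)$ of a price index and the volatility $v(t)=|R(t)|$. Returns are uncorrelated and have power law tails, while the volatility is correlated over long times. Moreover the structure functions

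$$S_q(\tau)=\langle|\ln P(t+\tau)-\ln P(t)|^q\rangle\propto\tau^{qH(q)}$$

have a generalized Hurst exponent $H(q)$ that varies with $q$ [1].

Bartolozzi and Thomas [2] combined percolation herding [3] with randomly coupled spins [4] in a cellular automaton whose simulations display these features. Multifractal spectra have also been measured in other agent models [1,5]. Such evidence cannot show that the scaling is real, because an asymptotically monofractal process can look multifractal over a finite range [6].

Cascade models [7–9] are truly multifractal, but their hierarchy of time scales is part of their definition. Yamasaki and Mackin [10] related a market simulation to one of them in a macroscopic limit. Order-flow models derive rough volatility [11,12], or heavy tails and volatility clustering [13], from a power law supplied as input. Return times of random walks have been proposed as an endogenous source of long memory [14]. We know of no automaton with local imitation for which a nonlinear $H(q)$ has been proved.

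Here we give such a proof for a variant of the automaton of Ref. [2]. The spectrum involves the persistence exponent of Derrida, Hakim and Pasquier [15], established rigorously for Brownian particles in Ref. [16]. That function describes cluster statistics at one time. Our contribution is to show that it governs the multiscaling of a price in time, together with its tails and volatility correlations.

## II. The Model

The grid has $n$ rows, which evolve independently. Each row has cells $x=0,\dots,L$, with $L\ge2$. A cell is active, $s_x=1$, or inactive, $s_x=0$.

### A. Percolation Clustering

A time step consists of two synchronous half-steps, with all random choices independent.

1. Each position $x+\frac12$, $0\le x<L$, copies $s_x$ or $s_{x+1}$ with equal probability.
2. Each cell $0<x<L$ copies the value at $x-\frac12$ or $x+\frac12$ with equal probability. Cell $L$ copies $L-\frac12$, and cell $0$ draws a fair coin.

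This is compact directed percolation [17]. In the language of Ref. [2], herding and diffusion have equal probabilities, and spontaneous entry occurs at one edge. Tracing the copies backward always leads to cell $0$. Hence there is a unique stationary process, and it is symmetric under $s\to1-s$. We work with this process, and write $\mathcal F_t$ for its noise up to time $t$.

A *cluster* is a maximal run of active cells in a row. A *wall* sits at the site $x+\frac12$ when $s_x\ne s_{x+1}$. The numbers $N(t)$ of clusters and $K(t)$ of walls on the grid satisfy $|2N-K|\le2n$.

The copying choices define from each site a *path* with steps $\pm\frac12$, reflected at $0$ and absorbed at $L$. Paths keep their order and merge when they meet. Walls follow the paths and annihilate in pairs. A wall is injected at $\frac12$, modulo two, whenever cell $0$ changes state. The wall set of a row therefore obeys

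$$\eta(t)=\eta_s(t)\,\triangle\,\phi_{s,t}\,\eta(s).\tag{1}$$

Here $\phi_{s,t}$ transports walls modulo two. The set $\eta_s(t)$ comes from the injections during $(s,t]$ and is independent of $\mathcal F_s$.

### B. Stochastic Trading Dynamics

At each step an outside order $\sigma^0=\pm1$ arrives, and each cluster $k$ takes an orientation $\sigma^k=\pm1$. All these signs are fresh fair coins, as for the trading clusters of Ref. [3]. The order is relayed through the clusters, each of which follows or opposes it with gain $g>0$:

$$R(t)=\sigma^0\prod_{k=1}^{N(t)}(g\sigma^k).\tag{2}$$

We also consider a *unanimity rule*, which has no gain. The price moves by one tick, $R=\sigma^0$, if no cluster takes the other side of the order. Otherwise $R=0$.

## III. Analytical Results

For $w>0$ define

$$f(w)=\int_{-\infty}^\infty\frac{dk}{2\pi}\ln[1+(w-1)\,\mathrm{sech}\,\pi k]=\frac18-\frac{\arccos^2(w-1)}{2\pi^2},\tag{3}$$

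where $\arccos^2$ means $-\mathrm{arccosh}^2$ for $w>2$. The closed form follows by differentiating in $w$. For $w\le1$, $-f(w)$ is the persistence exponent of the Potts chain with $2/(1+\sqrt w)$ states [15]. Put

$$\zeta(q)=\frac q2-\frac n2\Big[f(g^q)-\frac q2f(g^2)\Big].\tag{4}$$

The integral in (3) shows that $f(e^s)$ is strictly convex in $s$. So $\zeta$ is strictly concave for $g\neq1$, with $\zeta(0)=0$ and $\zeta(2)=1$.

Let $\epsilon=\tau/L^2$. We write $Q\doteq\epsilon^\alpha$ if for every $\delta>0$ there is a $C$ such that

$$C^{-1}\epsilon^{\alpha+\delta}\le Q\le C\epsilon^{\alpha-\delta}\qquad\text{for all $L$ and all integers }1\le\tau\le L^2 .$$

Constants $C,c$ never depend on $L$ or on the time scale.

**Theorem.** *Use rule (2) with $g\ne1$ and $\zeta'(2)>0$. Let $\gamma=\sup\{q:\zeta(q)>1\}\in(2,\infty]$.*

*(a) The returns are uncorrelated, and $\langle v(0)v(\tau)\rangle/\langle v\rangle^2\doteq\epsilon^{-\kappa}$ with $\kappa=2\zeta(1)-1\in(0,1)$.*

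*(b) For $0<q<\gamma$,*
$$S_q(\tau)/(L^2\langle R^2\rangle)^{q/2}\doteq\epsilon^{\zeta(q)} .$$
*Thus $H(q)=\zeta(q)/q$, which is strictly decreasing.*

*(c) The linearly interpolated processes $X_L(t)=[\ln P(L^2t)-\ln P(0)]/(L\langle R^2\rangle^{1/2})$ are tight as $L\to\infty$. Every limit point has the form $X(t)=B(A(t))$, where $B$ is a Brownian motion independent of the continuous nondecreasing process $A$. For $0<q<\gamma$,*
$$\langle|X(t)|^q\rangle=t^{\zeta(q)+o(1)}\qquad(t\to0).$$
*If $\gamma<\infty$, then for every fixed $t>0$,*
$$\Pr(|X(t)|>x)=x^{-\gamma+o(1)}\qquad(x\to\infty).$$

We first find the statistics of the clusters at one time. We then separate slow from fast clusters, which gives (a). Parts (b) and (c) are proved in Sec. IV.

### A. Cluster Statistics

We use two facts about paths in a row. First, let $\omega$ be the set of sites occupied at a given time by paths with prescribed starting points. Paths ending at distinct sites use disjoint random choices. The van den Berg–Kesten–Reimer inequality for disjoint occurrence [18] therefore gives, for distinct $x_i$ and $\theta>0$,

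$$\Pr(x_1,\dots,x_m\in\omega)\le\prod_i\Pr(x_i\in\omega),\qquad\langle e^{\theta|\omega\cap I|}\rangle\le e^{(e^\theta-1)\langle|\omega\cap I|\rangle}.\tag{5}$$

Second, two neighbouring paths stay apart for $t$ steps with probability at most $C/\sqrt{t+1}$. If $\omega$ is the image after $t$ steps of all the sites in $[0,y]$, then

$$\langle|\omega|\rangle\le1+Cy/\sqrt{t+1}.\tag{6}$$

Let $\xi(t)\supset\eta(t)$ be the set of sites reached at time $t$ by paths started from $\frac12$ at integer times up to $t$. For $x<y$, both integers or both half-integers, put $u(x,y)=\Pr(s_x=0,s_y=1)$. Extend $u$ antisymmetrically, and let $h(x,y)=u(x-1,y)-u(x+1,y)$.

**Lemma 1.** *We have $\Pr(x\in\xi(t))\le C/x$. For integers $1\le x<L$ and $1\le y\le L$, we have $|h(x,y)|\le Cy/(x^2+y^2)$. If $x\to\infty$ and $x/L\to0$, with $x/y$ in a compact subset of $(0,\infty)$, then*
$$h(x,y)=\Big(\frac2\pi+o(1)\Big)\frac y{x^2+y^2}.$$

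*Proof.* Going back one half-step shows that $u$ is harmonic for the walk with steps $(\pm\frac12,\pm\frac12)$. It extends evenly across $x=L$ and $y=L$. Its boundary values are $u(0,y)=\frac14$ and $u(x,0)=-\frac14$.

Let $\rho=\max(x,y)$. The disc of radius $\rho/2$ about $(x,y)$ meets at most one axis, across which $u\mp\frac14$ extends oddly. The difference estimates for bounded harmonic functions [19] then bound first differences by $C/\rho$ and second differences by $C/\rho^2$. This proves the bound on $h$ for $y\ge x$. For $y<x$, sum the second differences starting from $h(x,0)=0$.

Given the paths, each site of $\xi$ is a wall with probability $\frac12$. Hence $\Pr(x+\frac12\in\xi)=4u(x,x+1)\le C/(x+1)$, since $u(x,x)=0$.

In the stated limit, the invariance principle gives $u=\frac14-\frac1\pi\arctan(x/y)+o(1)$. The bound on second differences allows us to differentiate this. ∎

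Set $r=\sqrt\tau$. Let $U$ be the number of walls on the grid lying beyond $r$ at time $0$.

**Lemma 2.** *For every $z>0$, $\langle z^U\rangle\doteq\epsilon^{-nf(z^2)/2}$.*

*Proof.* It suffices to treat one row. If $\Lambda=L/r$ is bounded, then $U$ has bounded exponential moments by (5) and Lemma 1. So let $\Lambda\to\infty$, and put

$$a=\lceil r\ln\Lambda\rceil,\qquad b=\lfloor L/\ln\Lambda\rfloor,\qquad\ell=\ln(b/a)\sim\ln\Lambda .$$

Let $N'$ count the cells $x\in[a,b)$ with $s_x=0$ and $s_{x+1}=1$. By (5), each exponential moment of $|U-2N'|$ is at most a power of $\ln\Lambda$. By Hölder's inequality and the continuity of $f$, it is enough to prove that $\ell^{-1}\ln\langle w^{N'}\rangle\to f(w)$ for every $w>0$.

*Step 1: a Pfaffian formula* (compare Refs. [15,20]). For $x_1<\dots<x_{2m}$,

$$\Pr(s_{x_1}\cdots s_{x_{2m}}\text{ reads }0101\cdots01)=\mathrm{Pf}\,[u(x_i,x_j)].\tag{7}$$

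Both sides are harmonic for $2m$ independent backward walks, and both vanish when two adjacent arguments coincide. By the maximum principle we need only check $x_1=0$. There the left side is $\frac12\Pr(10\cdots1\text{ on }x_2,\dots,x_{2m})$. Expanding along the first row and using induction, the right side is

$$\tfrac14\sum_{j=2}^{2m}(-1)^j\Pr\big(01\cdots01\text{ on }\{x_2,\dots,x_{2m}\}\setminus\{x_j\}\big).$$

A contributing word on $x_2,\dots,x_{2m}$ either alternates or has one doubled letter. In the second case its two deletions cancel. The two alternating words each contribute $+1$ and are equally likely. This proves (7).

*Step 2: traces.* Let $D$ be the matrix on $\{a,\dots,b\}$ with $D_{x,x+1}=-D_{x+1,x}=1$ and other entries zero. Expanding $w^{N'}$ in powers of $w-1$ and using (7) gives

$$\langle w^{N'}\rangle=\sum_I(w-1)^{|I|/2}\,\mathrm{Pf}D_I\,\mathrm{Pf}\,u_I ,$$

where $I$ runs over even subsets. Antisymmetric matrices satisfy $(\sum_I\mathrm{Pf}D_I\,\mathrm{Pf}\,u_I)^2=\det(1-Du)$ [21]. Therefore

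$$\langle w^{N'}\rangle^2=\det[1+(w-1)G],\qquad G=-Du.\tag{8}$$

The matrix $G$ equals $h$ except in rows $a$ and $b$, where it is bounded. By Lemma 1 its absolute column sums are bounded, so cycles through $a$ or $b$ contribute $O(1)$ to $\mathrm{Tr}\,G^m$.

In a cyclic product, the kernel $\frac2\pi\frac{y\,dy}{x^2+y^2}$ may be replaced by $\frac1\pi\mathrm{sech}(\ln x-\ln y)\,d\ln y$. The function $\frac1\pi\mathrm{sech}$ has Fourier transform $\mathrm{sech}(\pi k/2)$. Lemma 1 and dominated convergence give

$$\ell^{-1}\,\mathrm{Tr}\,G^m\to2\int\frac{dk}{2\pi}\,\mathrm{sech}^m\pi k .\tag{9}$$

*Step 3: zeros.* We use Asano's contraction argument [22] to show that $\langle\prod_{x\in\eta}z_x\rangle\ne0$ when all $\mathrm{Re}\,z_x>0$. This holds for the empty wall set, and we check that the dynamics preserves it.

A move substitutes $z\to(z'+z'')/2$, absorption sets $z=1$, and injection multiplies by $(1+z')/2$. None of these creates a zero. Annihilation maps

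$$c_0+c_1z_1+c_2z_2+c_3z_1z_2\ \longmapsto\ (c_0+c_3)+(c_1+c_2)z .$$

In the disc variable $y=(1-z)/(1+z)$, after clearing denominators, this reads $d_0+d_1y_1+d_2y_2+d_3y_1y_2\mapsto d_0+d_3y$. Setting $y_1=y_2$ shows that $d_0\neq0$ and $|d_3|\le|d_0|$, so again no zero appears. Hurwitz's theorem passes the property to the stationary state.

Let $F(z)$ be the generating function of the number of walls in $(a,b)$. It is a real polynomial without zeros in $\mathrm{Re}\,z>0$, so $|F(-z)|\le|F(z)|$ there. With $\mu=(z+1/z)/2$, the symmetry $s\to1-s$ gives

$$2\langle z^{2N'}\rangle=(1+\mu)F(z)+(1-\mu)F(-z).$$

This is nonzero for $\mathrm{Re}\,z>0$, because $|1+\mu|>|1-\mu|$. All zeros of $\langle w^{N'}\rangle$ are thus real and nonpositive, and

$$\langle w^{N'}\rangle=\prod_j[1+(w-1)\beta_j],\qquad0<\beta_j\le1 .$$

By (8), $2\sum_j\beta_j^m=\mathrm{Tr}\,G^m$. Approximate $\beta^{-1}\ln[1+(w-1)\beta]$ uniformly on $[0,1]$ by polynomials. Then (9) gives $\ell^{-1}\ln\langle w^{N'}\rangle\to f(w)$. ∎

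The case $m=1$ of (9) shows that a row holds on average $1/2\pi$ clusters per unit of $\ln x$. This is the hierarchy that replaces a prescribed cascade.

### B. Separation of Scales

Volatility moments are dominated by rare configurations, so we need estimates that survive reweighting. Fix $z>0$, an integer $T\geq1$ and one row. Put $T_j=\lfloor T/2^j\rfloor$ and $J_j=|\eta_{-T_j}(0)|$. Let $\langle\cdot\rangle_j$ be the normalized average with weight $z^{J_j}$.

**Lemma 3.** *If $\Phi\ge0$ is $\mathcal F_{-T_j}$-measurable, then*
$$\langle\Phi\rangle_0\le C\langle\Phi^{(4/3)^j}\rangle^{(3/4)^j},$$
*with $C$ independent of $j$. Under $\langle\cdot\rangle_0$, a given path moves farther than $y\sqrt T$ during $[-T,0]$ with probability at most $Ce^{-cy^2}$.*

*Proof.* Consider the paths started from $\frac12$ during $(-T_j,-T_{j+1}]$. Let $Z_j$ be the number of sites they occupy at time $-T_{j+2}$. By (1), $|J_j-J_{j+1}|\le Z_j$, and $Z_j$ is independent of $J_{j+2}$.

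At time $-T_{j+1}$ these paths lie below a single path whose mean position is at most $C\sqrt{T_j}$. By (6), $\langle Z_j\rangle\le C$. By (5), every exponential moment of $Z_j$ is bounded.

Put $\theta=|\ln z|$ and $\rho_j=\langle e^{4\theta Z_j}\rangle_{j+1}$. For any $\Phi\ge0$, the inequalities of Jensen and Hölder give

$$\langle\Phi\rangle_j\le\langle\Phi e^{\theta Z_j}\rangle_{j+1}\langle e^{\theta Z_j}\rangle_{j+1}\le\rho_j^{1/2}\langle\Phi^{4/3}\rangle_{j+1}^{3/4}.\tag{10}$$

Apply this at level $j+1$ to $\Phi=e^{4\theta Z_j}$. The weight $z^{J_{j+2}}$ does not affect $Z_j$, so $\rho_j\le C\rho_{j+1}^{1/2}$. Since $\rho_j=1$ for large $j$, all $\rho_j$ are at most $C^2$. Iterating (10) proves the first claim, because the exponents $(3/4)^i$ have a finite sum.

A displacement larger than $y\sqrt T$ requires, for some $j$, a displacement larger than $\frac1{10}(0.9)^jy\sqrt T$ during $[-T_j,-T_{j+1}]$. This event has unweighted probability at most $C\exp[-cy^2(1.62)^j]$. By the first claim its weighted probability is at most $C\exp[-cy^2(1.215)^j]$. Summing over $j$ completes the proof. ∎

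For $\tau\le T\le2\tau$ and $i=1,2$, let $J_T^{(i)}$ be $|\eta_{(i-1)T}(iT)|$ summed over the rows. Define $\Delta_T^{(i)}$ by

$$K(iT)=U+J^{(i)}_T+\Delta_T^{(i)}.$$

The variables $U$, $J_T^{(1)}$ and $J_T^{(2)}$ are independent. Let $\langle\cdot\rangle_*$ be the normalized average with weight $z^{J_T^{(1)}+J_T^{(2)}}$.

**Lemma 4.** *For every $\theta>0$,*
$$\langle e^{\theta|\Delta_T^{(i)}|}\rangle_*\le C,\qquad\Big\langle\exp\big(\theta\max_{\tau\le T\le2\tau}|\Delta_T^{(1)}|\big)\Big\rangle\le C.$$

*Proof.* Again one row suffices. Under the weight, the noises in $(-\infty,0]$, $(0,T]$ and $(T,2T]$ remain independent, and the first keeps its original law.

Let $\Gamma$ be the path starting at time $0$ from the last site not exceeding $r$. Let $Y\ge1$ be the least number such that each path starting from a site $x\geq\Gamma(0)$ moves at most $Y\sqrt{rx}$ during $[0,2T]$. Apply Lemma 3 on both time intervals to every $\lceil r\rceil$-th starting site. The remaining paths are trapped between these paths, or between the last one and $L$. A union bound gives $\Pr_*(Y>y)\le Ce^{-cy^2}$.

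Let $O$ be the set of walls beyond $r$ at time $0$. By (1), $\eta(iT)$ is the symmetric difference of three sets:

- $\eta_{(i-1)T}(iT)$, which lies at or below $\Gamma(iT)$;
- $\phi_{0,iT}O$, which lies at or above $\Gamma(iT)$;
- the image of a set lying at or below $\Gamma$ at time $(i-1)T$.

The first two sets share at most one point, so

$$|\Delta_T^{(i)}|\le2+Z+M_1+2M_2 .$$

Here $Z$ counts the sites occupied at time $iT-\lfloor T/2\rfloor$ by the paths that start at or below $\Gamma$ at time $(i-1)T$. The number $M_1$ counts the points of $\xi(0)$ beyond $r$ whose paths are absorbed by time $2T$. The number $M_2$ is the largest number of disjoint pairs of points of $\xi(0)$ beyond $r$ whose paths meet by then.

Condition on $\mathcal F_{(i-1)T}$. Lemma 3 with $j=1$, together with (5) and (6), bounds the weighted average of $e^{\theta Z}$ by $C\exp[C\,\Gamma((i-1)T)/r]\le Ce^{CY}$. This is integrable.

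Next condition on the noise after time $0$. Expand $e^{\theta M_1}$ over sets of points and $e^{\theta M_2}$ over sets of disjoint pairs. By (5) and Lemma 1, their averages are at most

$$\exp\Big(C\sum_{x\text{ absorbed}}\frac1x\Big)\quad\text{and}\quad\exp\Big(C\sum_{x<y\text{ meeting}}\frac1{xy}\Big),$$

where the sums run over sites beyond $r$.

Absorption requires $x\ge L/2Y$, so the first sum is at most $C(1+\ln Y)$. Meeting requires $y-x\le2Y\sqrt{ry}$. Pairs with $y\le16Y^2r$ contribute at most $C(1+\ln Y)^2$. The other pairs have $x\ge y/2$ and contribute at most

$$\sum_{y>16Y^2r}4Y\sqrt r\,y^{-3/2}\le C .$$

Both averages are therefore integrable in $Y$, and Hölder's inequality gives the first claim.

For the second claim take $z=1$. The values of $Z$, $M_1$ and $M_2$ defined for $T=\tau$ and $i=1$ bound $\Delta^{(1)}_T$ for all $T\in[\tau,2\tau]$ at once. ∎

### C. Volatility Clustering

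Define

$$V(t)=\frac{z^{K(t)}}{\langle z^K\rangle},\qquad W=\frac{z^U}{\langle z^U\rangle},\qquad\psi(p)=\frac n2\,[f(z^{2p})-pf(z^2)].$$

By Lemma 2, $\langle W^p\rangle\doteq\epsilon^{-\psi(p)}$.

Call $\Theta>0$ *negligible* if $\langle\Theta^p\rangle\doteq1$ for all real $p$. In that case $\langle(W\Theta)^p\rangle\doteq\epsilon^{-\psi(p)}$. To see this, apply Hölder's inequality to the products $W\cdot\Theta$ and $(W\Theta)\cdot\Theta^{-1}$, with the exponent on the first factor tending to one. The same argument works under $\langle\cdot\rangle_*$.

By the definition of $\Delta_T^{(i)}$,

$$V(iT)=c_T\,W\,\frac{z^{J_T^{(i)}}}{\langle z^{J_T^{(i)}}\rangle}\,z^{\Delta_T^{(i)}},\tag{11}$$

with a constant $c_T$ that does not depend on $i$. Hence

$$\langle V(T)|\mathcal F_0\rangle=c_TW\,\langle z^{\Delta_T^{(1)}}|\mathcal F_0\rangle_* .$$

The last factor is negligible by Lemma 4 and Jensen's inequality. Since $\langle V\rangle=1$, we get $c_T\doteq1$. Thus, uniformly in $\tau\le T\le2\tau$,

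$$\big\langle\langle V(T)|\mathcal F_0\rangle^p\big\rangle\doteq\epsilon^{-\psi(p)}.\tag{12}$$

Equation (11) also gives

$$\langle V(\tau)V(2\tau)\rangle=c_\tau^2\,\langle W^2z^{\Delta^{(1)}_\tau+\Delta_\tau^{(2)}}\rangle_*\doteq\epsilon^{-\psi(2)}.$$

Take $z=\sqrt g$. Then $v=g^N$ equals $z^K$ up to bounded factors, and $\psi(2)=2\zeta(1)-1=\kappa$. Strict concavity and $\zeta'(2)>0$ give $\frac12<\zeta(1)<1$. The returns are uncorrelated because their signs are fresh coins. This proves (a).

## IV. Multifractal Analysis

From now on $z=g$. Then $V$ equals $R^2/\langle R^2\rangle$ up to bounded factors, and $\zeta(2p)=p-\psi(p)$. Put $p_*=\gamma/2$ and

$$M=\frac1\tau\sum_{T=\tau}^{2\tau-1}V(T).$$

By Khintchine's inequality, $S_q(\tau)$ is comparable to $(\tau\langle R^2\rangle)^{q/2}\langle M^{q/2}\rangle$. Part (b) is therefore equivalent to

$$\langle M^p\rangle\doteq\epsilon^{-\psi(p)},\qquad0<p<p_*.\tag{13}$$

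### A. Structure Functions

We first prove the upper bound for $1<p<p_*$, where $p-1-\psi(p)>0$. We use a dyadic martingale decomposition in the spirit of Ref. [23]. By Minkowski's inequality we may assume $\tau=2^m$.

For $0\le j\le m$, divide $[\tau,2\tau)$ into blocks $I$ of length $2^j$, with starting times $t_I$. Put

$$X_I=\Big\langle\sum_{t\in I}V(t)\,\Big|\,\mathcal F_{t_I-2^j}\Big\rangle,\qquad\Sigma_j=\sum_{|I|=2^j}X_I,\qquad\Sigma_{-1}=\tau M .$$

Let $Y_I$ be the sum of $X$ over the two halves of $I$, or $V(t_I)$ when $j=0$. Then $Y_I$ is $\mathcal F_{t_I}$-measurable and $X_I=\langle Y_I|\mathcal F_{t_I-2^j}\rangle$. So $\Sigma_{j-1}-\Sigma_j=\sum_I(Y_I-X_I)$ is a sum of martingale differences.

Let $d_I=X_I+Y_I$, and choose $\delta>0$ so that $\alpha=[p-1-\psi(p)-\delta]/p>0$. Apply (12) at the scale $2^{j-1}$, or Lemma 2 with $r=1$ when $j=0$. This gives

$$\|d_I\|_p^p\le C\,2^{jp}(2^j/L^2)^{-\psi(p)-\delta}.$$

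There are $2^{m-j}$ blocks, so

$$\Big\|\max_Id_I\Big\|_p\le CQ\,2^{-\alpha(m-j)},\qquad Q=\tau\epsilon^{-(\psi(p)+\delta)/p}.$$

Now $\sum_Id_I^2\le(\max_I d_I)(\Sigma_{j-1}+\Sigma_j)$. With $\Sigma^*=\max_j\|\Sigma_j\|_p$, the inequalities of Burkholder and Cauchy–Schwarz give

$$\|\Sigma_{j-1}-\Sigma_j\|_p\le C\big(Q\,2^{-\alpha(m-j)}\,\Sigma^*\big)^{1/2}.$$

Since $\|\Sigma_m\|_p\le CQ$, summing over $j$ yields $\Sigma^*\le CQ+C(Q\Sigma^*)^{1/2}$. Hence $\Sigma^*\le CQ$, which is the required upper bound.

For the remaining bounds put

$$M'=\frac1\tau\sum_{T=\tau}^{2\tau-1}\frac{z^{J_T^{(1)}}}{\langle z^{J_T^{(1)}}\rangle}.$$

This variable has mean one and is independent of $W$. By (11), $M=WM'\Theta$, where $\Theta$ lies between the extreme values of $c_Tz^{\Delta_T^{(1)}}$. By Lemma 4, $\Theta$ is negligible. For all $p,\delta>0$ and $\theta>1$, Hölder's inequality gives

$$\langle W^p\rangle\langle M'^p\rangle\le C\epsilon^{-\delta}\langle M^{\theta p}\rangle^{1/\theta},\qquad\langle M^p\rangle\le C\epsilon^{-\delta}\big(\langle W^{\theta p}\rangle\langle M'^{\theta p}\rangle\big)^{1/\theta}.\tag{14}$$

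Take $\theta$ close to one in the first inequality and use the upper bound just proved. We find $\langle M'^p\rangle\le C\epsilon^{-\delta}$ for $1<p<p_*$ and every $\delta>0$. Moments are log-convex in $p$, and those of order $0$ and $1$ equal one. Therefore $\langle M'^p\rangle\doteq1$ for all $0<p<p_*$. Inserting this in (14) and letting $\theta\to1$ proves (13), and hence (b).

### B. Scaling Limit and Tails

Let $A_L$ be the linear interpolation of

$$\frac1{L^2\langle g^{2N}\rangle}\sum_{0\le s<L^2t}g^{2N(s)} .$$

By (13), its increments over a time $t\le1$ have $p$th moment at most $Ct^{\zeta(2p)-\delta}$. For $1<p<p_*$ and small $\delta$ this exponent exceeds one. By Kolmogorov's criterion, $A_L$ is tight.

Pass to a subsequence along which $A_L\to A$. Given the clusters, the steps of $X_L$ are independent and symmetric, with cumulative variance $A_L$. Their maximal size on bounded intervals tends to zero, because $A$ is continuous. The invariance principle gives $X_L\to B(A(\cdot))$, with $B$ independent of $A$.

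The process $A$ has stationary increments. Uniform integrability turns (13) into

$$\langle A(\epsilon)^p\rangle=\epsilon^{\chi(p)+o(1)}\quad(\epsilon\to0),\qquad\chi(p)=\zeta(2p),\quad0<p<p_* .\tag{15}$$

This gives the moments in (c).

Now let $p_*<\infty$, so that $\chi(p_*)=1$ and $\chi'(p_*)<0$. This threshold is the analogue of the Kahane–Peyrière criterion for cascades [24]. All moments of $A(t)$ of order below $p_*$ are finite, so $\Pr(A(t)\ge x)\le x^{-p_*+o(1)}$.

For the converse, fix $p\in(1,p_*)$ with $\alpha=-\chi'(p)>0$, and let $0<\delta<\alpha$. Under the weight $A(\epsilon)^p$, the ratio $\ln A(\epsilon)/\ln\epsilon$ tends to $-\alpha$ in probability. This follows from Markov's inequality and (15) at orders slightly above and below $p$. With $x=\epsilon^{-\alpha+\delta}$, removing the weight gives

$$\Pr(A(\epsilon)\ge x)\ge\epsilon^{\chi(p)+p(\alpha+\delta)+o(1)}.$$

Take $\lfloor t/\epsilon\rfloor$ consecutive intervals of length $\epsilon$ in $[0,t]$. Let $\nu$ count those on which $A$ grows by at least $x$. Then

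$$\langle\nu\rangle\ge\epsilon^{\chi(p)-1+p(\alpha+\delta)+o(1)},\qquad x\nu\le A(t).$$

By Hölder's inequality, $x\langle\nu\rangle\le\|A(t)\|_p\Pr(\nu\ge1)^{1-1/p}$. Since $\nu\geq1$ implies $A(t)\ge x$,

$$\liminf_{x\to\infty}\frac{\ln\Pr(A(t)\ge x)}{\ln x}\ge\frac p{p-1}\Big[1-\frac{\chi(p)-1+p(\alpha+\delta)}{\alpha-\delta}\Big].$$

As $\delta\to0$ and $p\to p_*$, the right side tends to $-p_*$. Finally, $X(t)$ is distributed as $\sqrt{A(t)}$ times an independent standard Gaussian, so its tail exponent is $2p_*=\gamma$. This completes the proof of the Theorem. ∎

### C. Special Cases

*The inverse cubic law.* Given $\gamma>2$, the condition $\zeta(\gamma)=1$ reads

$$n\Big[f(g^\gamma)-\frac\gamma2f(g^2)\Big]=\gamma-2 .$$

The left side vanishes at $g=1$. It diverges as $g\to\infty$, because $f(w)\sim\ln^2w/2\pi^2$. So there is a solution $g>1$ for every $n$, and strict concavity gives $\zeta'(2)>0$. Every tail exponent above two, including $\gamma=3$, thus occurs together with (a) and (b).

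*The unanimity rule.* Here the conditional variance of a return is $2^{-N}$, so $A_L$ is the clock for $g^2=\frac12$. We have $f(\frac12)=-\frac7{72}$, and $f(w)\le0$ for $w\le1$. Hence

$$\zeta(q)\ge\frac q2\Big(1-\frac{7n}{144}\Big).$$

For $n\le20$ the concave function $\zeta$ is therefore unbounded and increasing, so $\zeta'(2)>0$ and $\gamma=\infty$. By Lemma 2, $L^2\langle R^2\rangle=L^{2-7n/72+o(1)}\to\infty$, so the rescaled tick vanishes. The proof of (c) then applies unchanged. For a single row we obtain a spectrum with no adjustable parameter:

$$qH(q)=\frac{137}{288}\,q-\frac1{16}+\frac{\arccos^2(2^{-q/2}-1)}{4\pi^2},\qquad q>0 .$$

*Many rows.* Put $g=e^{\beta/\sqrt n}$. Expanding (3) gives, as $n\to\infty$,

$$\zeta(q)\to\frac q2-\frac{\lambda^2}2q(q-2),\qquad\lambda^2=\frac{(\pi-2)\beta^2}{4\pi^2}.$$

This is the parabolic spectrum postulated in the multifractal random walk [8].

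## V. Conclusions

Nearest-neighbour imitation, fed by randomness at one edge, produces clusters on all scales. These clusters make the price multifractal over the whole range $1\le\tau\le L^2$. The single function (4) fixes the generalized Hurst exponent, the decay of the volatility correlation and the tails of every scaling limit. Under the unanimity rule, multifractality appears without any multiplicative gain.

The result has several limits. It concerns a variant of Ref. [2], with imitation along rows, entry at an edge and different trading rules, so it does not decide whether the original automaton is asymptotically multifractal. The exponents are exact, but we have not determined amplitudes or proved that the scaling limit is unique. The value $\gamma=3$ requires a particular gain, and we have made no comparison with market data.
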